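# Exact contact of a trapped Tonks-Girardeau gas and its growth with temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Tan's contact of a harmonically trapped Tonks-Girardeau gas equals the mean sum of the interparticle distances divided by π, and we evaluate it in closed form for every particle number $N$ and temperature. We prove that it increases strictly with temperature for all $N\ge2$, in both the canonical and the grand-canonical ensemble, and that this fails in a linear trap. We also derive the large-$N$ expansion to all orders at fixed $T/T_F$, the quantum crossover at $k_BT\sim\hbar\omega$, and the ground-state finite-size correction, which is of order $N^{1/2}\ln N$ rather than $N^{3/4}$.

*Introduction.* In a quantum gas with zero-range interactions the momentum distribution decays as $\mathcal C/k^4$. The weight $\mathcal C$, Tan's contact, ties this tail to pair correlations and thermodynamics [1–3], and it has been measured in a one-dimensional Bose gas [4]. For infinite repulsion, the Tonks-Girardeau (TG) limit, the gas maps onto free fermions [5], so the contact can be studied exactly in a trap.

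Vignolo and Minguzzi [6] expressed the grand-canonical TG contact through sums and integrals of orbitals. They found numerically that it grows with temperature, and derived its leading high-temperature term. Scaling laws at finite coupling followed [7,8], as did a canonical treatment with a conjectured $N$ dependence [9]. That conjecture builds on a ground-state fit $\mathcal C\propto N^{5/2}-1.04N^{3/4}$ [10]. The most precise large-$N$ result we know is Sant'Ana's law $\mathcal C\simeq A(\tau)N^{5/2}+B(\tau)N^{3/2}$ at fixed $\tau=k_BT/N\hbar\omega$ [11]. It is derived there for $\tau\gg N^{-2/3}$, and $N^{3/4}$ corrections are expected at lower temperature. To our knowledge, growth at all temperatures and particle numbers has not been proved.

Here we give the contact as a finite sum of elementary functions. We extend the law of Ref. [11] to all orders, with error estimates, and treat two low-temperature regimes outside its range. Our main result is a proof that the contact in a harmonic trap is strictly increasing in temperature for every $N\geq 2$.

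*Contact from a balance of forces.* We set $\hbar$, $k_B$ and the mass to one. Let $\varphi_m$ be the real orbitals of a trap $V(x)$, with energies $\varepsilon_m$, $m=0,1,\dots$. A TG eigenstate is labelled by the set $S$ of occupied orbitals. We start from the known expression for $\mathcal C=\lim_{k\to\infty}k^4n(k)$, with $\int n(k)\,dk=N$ [6,9,11]. It is the thermal average of

$$
\mathcal C(S)=\frac1\pi\sum_{\substack{m<n\\ m,n\in S}}J_{mn},\qquad J_{mn}=2\int W_{mn}^2\,dx,\qquad W_{mn}=\varphi_m\varphi_n'-\varphi_n\varphi_m' . \tag{1}
$$

Assume that $V$ is confining and locally Lipschitz, with $V'$ polynomially bounded. Put $r=x-y$ and $R=(x+y)/2$. The function $\psi=\varphi_m(x)\varphi_n(y)-\varphi_n(x)\varphi_m(y)$ satisfies

$$
\left[-\partial_r^2-\tfrac14\partial_R^2+V(x)+V(y)-\varepsilon_m-\varepsilon_n\right]\psi=0 .
$$

On $r=0$ we have $\psi=\partial_R\psi=0$ and $\partial_r\psi=-W_{mn}$. Multiplying by $\partial_r\psi$ and integrating by parts over $r>0$ gives

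$$
J_{mn}=\iint_{x>y}[V'(x)-V'(y)]\,\psi^2\,dx\,dy. \tag{2}
$$

A two-body average in a Slater determinant is a sum over occupied pairs. Hence, in any eigenstate or mixture of eigenstates,

$$
\mathcal C=\frac1\pi\Big\langle\sum_{i<j}\operatorname{sign}(x_i-x_j)\,[V'(x_i)-V'(x_j)]\Big\rangle . \tag{3}
$$

This hypervirial identity says that collisions balance the trapping force. It is a trapped counterpart of the relation between contact and pressure in the uniform gas [9,12].

For $V=x^2/2$, with $\omega=1$, it becomes $\mathcal C=\pi^{-1}\sum_{i<j}\langle|x_i-x_j|\rangle$. The momentum tail is thus fixed by the particle positions alone.

*Exact contact under harmonic confinement.* Now $\varepsilon_m=m+1/2$. We write $J_{mn}=D_{mn}-X_{mn}$, where

$$
D_{mn}=\iint|x-y|\,\varphi_m^2(x)\varphi_n^2(y),\qquad X_{mn}=\iint|x-y|\,(\varphi_m\varphi_n)(x)(\varphi_m\varphi_n)(y).
$$

Mehler's formula reads

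$$
\sum_m s^m\varphi_m(x)\varphi_m(y)=\frac{e^{-R^2/a-ar^2/4}}{(1-s)\sqrt{\pi a}},\qquad a=\frac{1+s}{1-s}.
$$

Gaussian integration then gives, for $|s|,|t|<1$,

$$
\begin{aligned}
\mathcal D&=\sum_{m,n}D_{mn}s^mt^n=\sqrt{\frac2\pi}\,\frac{(1-st)^{1/2}}{[(1-s)(1-t)]^{3/2}},\\
\mathcal X&=\sum_{m,n}X_{mn}s^mt^n=\sqrt{\frac2\pi}\,\frac{[(1-s)(1-t)]^{1/2}}{(1-st)^{3/2}} .
\end{aligned} \tag{4}
$$

Since $W_{mn}'=2(m-n)\varphi_m\varphi_n$, two integrations by parts give $4(m-n)^2X_{mn}=-J_{mn}$. Therefore

$$
J_{mn}=\frac{4(m-n)^2}{4(m-n)^2-1}\,D_{mn}. \tag{5}
$$

Let $\beta=1/T$, $z=e^{\beta\mu}$ and $f_m=1/(1+z^{-1}e^{\beta\varepsilon_m})$. Since $J_{mm}=0$, the grand-canonical contact is $\mathcal C_{gc}=(2\pi)^{-1}\sum_{m,n}J_{mn}f_mf_n$. With $\sigma_k=2\sinh(\beta k/2)$, Eq. (4) yields

$$
\mathcal K(k,l)\equiv\sqrt{\frac\pi2}\sum_{m,n}J_{mn}e^{-\beta(k\varepsilon_m+l\varepsilon_n)}=\frac{\sigma_{k+l}^{1/2}}{(\sigma_k\sigma_l)^{3/2}}-\frac{(\sigma_k\sigma_l)^{1/2}}{\sigma_{k+l}^{3/2}} . \tag{6}
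$$

Expanding $f_m$ for $|z|<e^{\beta/2}$, we obtain every virial coefficient at every temperature:

$$
\mathcal C_{gc}=\frac1{\sqrt2\,\pi^{3/2}}\sum_{n\ge2}(-z)^n\sum_{k=1}^{n-1}\mathcal K(k,n-k). \tag{7}
$$

If we write this as $\sqrt2\,\pi^{-3/2}T^{5/2}\sum_nc_nz^n$, then as $T\to\infty$

$$
c_n\to\frac{(-1)^n\sqrt n}{2}\sum_{k=1}^{n-1}[k(n-k)]^{-3/2}.
$$

The case $n=2$ is the universal value $1/\sqrt2$ of Ref. [6].

The canonical contact $\mathcal C_N$ follows from $Z_N\mathcal C_N=[z^N]\,\Xi\,\mathcal C_{gc}$. Here $[z^N]$ extracts a Taylor coefficient, $\Xi=\sum_NZ_Nz^N$, and $Z_N=e^{-\beta N^2/2}/\prod_{k=1}^N(1-e^{-\beta k})$. The result is the finite sum

$$
\boxed{\;\mathcal C_N(T)=\frac1{\sqrt2\,\pi^{3/2}}\sum_{n=2}^N(-1)^ne^{-n\beta/2}\prod_{i=0}^{n-1}\big(e^{\beta(N-i)}-1\big)\sum_{k=1}^{n-1}\mathcal K(k,n-k)\;} \tag{8}
$$

For example, $\mathcal C_2=(2/\pi)^{3/2}(1-e^{-2\beta})^{-1/2}$, which sums the two-body series of Ref. [9].

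*Growth of the contact at all temperatures.* We now prove that, for every $T>0$,

$$
\boxed{\;\frac{d\mathcal C_N}{dT}>0\quad(N\ge2),\qquad \frac{\partial\mathcal C_{gc}}{\partial T}\Big|_{\langle N\rangle}>0\quad(\langle N\rangle>0).\;} \tag{9}
$$

This cannot be shown state by state, because exciting a particle can lower the contact. For instance, $J_{12}=\frac{11}4\sqrt{2/\pi}$ exceeds $J_{13}=\frac52\sqrt{2/\pi}$. We show instead that an excitation never lowers it when the mean occupations of the other particles decrease with energy.

Let $U_m^b=\sum_{l=0}^bJ_{ml}$ be the coupling of level $m$ to a sea filled up to level $b$. We need two properties, both derived in the supplementary material. The first is $D_{mn}>D_{m-1,n}$. By Eq. (5), it implies that $J_{mn}$ increases with $m$ as long as $m<n$. The second is the identity

$$
U_m^b-U_{m-1}^b=h(m-1-b)\,P_{mb},\qquad h(k)=\frac{4(k^2-1)}{4k^2-1}, \tag{10}
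$$

where $P_{mb}=\sum_{l\le b}(D_{ml}-D_{m-1,l})>0$. On the integers $h$ is positive, except for the zeros $h(\pm1)=0$, which correspond to centre-of-mass motion. Thus $U_m^b$ is nondecreasing in $m$.

In the grand-canonical ensemble this suffices. The function

$$
U_m=\sum_lJ_{ml}f_l=\sum_b(f_b-f_{b+1})U_m^b
$$

is strictly increasing in $m$. At fixed $\langle N\rangle$ we have $T^2\partial_Tf_m=f_m(1-f_m)(\varepsilon_m-\bar\varepsilon)$, where $\bar\varepsilon$ is the mean energy with weights $f_m(1-f_m)$. Hence

$$
\pi T^2\partial_T\mathcal C_{gc}=\sum_mf_m(1-f_m)(\varepsilon_m-\bar\varepsilon)U_m>0,
$$

because the right side is a positive multiple of the covariance of two strictly increasing functions.

For the canonical ensemble we first show that, for $m<n$ and $b\ne m,n$,

$$
L_b^{mn}\equiv\sum_{l\le b,\;l\ne m,n}(J_{nl}-J_{ml})\ge0 . \tag{11}
$$

If $b<m$ or $b>n$, then $L_b^{mn}=U_n^b-U_m^b\ge0$; for $b>n$ the two omitted terms cancel. If $m<b<n$, then $L_b^{mn}=U_n^b-U_m^b-J_{mn}$. In this case

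$$
U_m^b\le U_b^b=U_b^{b-1}\le U_n^{b-1}=U_n^b-J_{bn},
$$

so $L_b^{mn}\ge J_{bn}-J_{mn}>0$.

Next we take two independent thermal configurations $S,S'$, as is customary for correlation inequalities [13]. With $E(S)=\sum_{l\in S}\varepsilon_l$,

$$
T^2\frac{d\mathcal C_N}{dT}=\big\langle\mathcal C(S)\,[E(S)-E(S')]\big\rangle .
$$

The sets $S\setminus S'$ and $S'\setminus S$ have the same size. So for $S\ne S'$,

$$
E(S)-E(S')=\frac1{|S\setminus S'|}\sum_{i\in S\setminus S'}\;\sum_{j\in S'\setminus S}(i-j).
$$

Write $S=Y\cup\{i\}$ and $S'=Y'\cup\{j\}$, where $Y,Y'$ are sets of $N-1$ levels that avoid both $i$ and $j$. Then $|S\setminus S'|=1+|Y\setminus Y'|$. Combining the terms $(i,j)=(n,m)$ and $(m,n)$ gives

$$
\pi Z_N^2T^2\frac{d\mathcal C_N}{dT}=\sum_{m<n}(n-m)e^{-\beta(\varepsilon_m+\varepsilon_n)}\sum_{l\ne m,n}\nu_l^{mn}(J_{nl}-J_{ml}), \tag{12}
$$

with

$$
\nu_l^{mn}=\sum_{Y\ni l,\;Y'}\frac{e^{-\beta[E(Y)+E(Y')]}}{1+|Y\setminus Y'|}.
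$$

All these sums converge absolutely, since $0\le J_{mn}\le\frac43\sqrt{m+n+1}$ by Eq. (5) and the Cauchy–Schwarz inequality.

The weights $\nu_l^{mn}$ decrease strictly with $l$. To see this, take $l<l'$, both different from $m$ and $n$, and a term with $l\in Y$, $l'\notin Y$. Interchange $l$ and $l'$ in both $Y$ and $Y'$. The denominator is unchanged, while the numerator is multiplied by

$$
\exp\{-\beta(l'-l)(1+\mathbf 1_{l\in Y'}-\mathbf 1_{l'\in Y'})\}\le1 .
$$

The inequality is strict when $l'\notin Y'$. This map is a bijection onto the terms with $l'\in Y$, $l\notin Y$, and the terms with both levels in $Y$ are common to the two weights. Hence $\nu_l^{mn}>\nu_{l'}^{mn}$.

Summation by parts turns the inner sum in Eq. (12) into

$$
\sum_{b\ne m,n}(\nu_b^{mn}-\nu_{b^+}^{mn})L_b^{mn},
$$

where $b^+$ is the next level other than $m,n$. Every term is nonnegative by Eq. (11). For $(m,n)=(0,1)$ and $b\ge2$ we have $L_b^{01}=h(-b)P_{1b}>0$. This proves Eq. (9).

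Reduced dimensionality alone does not force this growth. For $V=F|x|$, Eq. (2) gives $J_{mn}=F(1+4\theta_{mn}^2)$ for $m\neq n$, where $\theta_{mn}=\int_0^\infty\varphi_m\varphi_n$. Since $\theta_{01}\ne0$, we have $\mathcal C_N(T)>FN(N-1)/2\pi$ at every finite $T$.

This lower bound is also the limit as $T\to\infty$. The probability that $m$ and $n$ are both occupied is at most $Z_{N-1}/Z_N$ times the occupation of $m$ in the $(N-1)$-particle gas. Moreover $\sum_n\theta_{mn}^2=1/2$, and $NZ_N\ge Z_{N-1}(Z_1-N+1)$ with $Z_1\to\infty$. The contribution of the $\theta_{mn}^2$ therefore vanishes. In a linear trap, the contact at any finite temperature exceeds its infinite-temperature value.

*Contact at large particle number.* We return to the harmonic trap and give three limits. Their derivations are in the supplementary material.

At fixed $\tau=T/N>0$, and for every $M$,

$$
\mathcal C_N=\sum_{j=0}^{M-1}A_j(\tau)N^{5/2-j}+O(N^{5/2-M}), \tag{13}
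$$

with all $A_j$ given by Eq. (S7). The first three are

$$
A_0=\tau^{5/2}a_0,\qquad A_1=\tau^{3/2}r_1(\partial_v)a_0,\qquad A_2=\tau^{1/2}\big[r_2(\partial_v)a_0+a_1\big], \tag{14}
$$

evaluated at $v=\ln(e^{1/\tau}-1)$. The polynomials are

$$
r_1(\nu)=-\tfrac12[\nu^2+\rho\,\nu(\nu-1)],\qquad r_2(\nu)=\tfrac12r_1(\nu)^2-\tfrac1{12}\rho(1+\rho)\,\nu(\nu-1)(2\nu-1),
$$

where $\rho=1/(e^{1/\tau}-1)$ is held fixed under $\partial_v$. With $F_s=-\mathrm{Li}_s(-e^{v-x^2})$,

$$
\begin{aligned}
a_0(v)&=\frac{\sqrt2}{\pi^2}\int_{-\infty}^\infty F_{1/2}F_{3/2}\,dx,\\
a_1(v)&=-\frac{a_0''(v)}{24}+\frac1{\sqrt2\,\pi^2}\int_{-\infty}^\infty\Big[\tfrac14F_{1/2}F_{-1/2}-2x^2F_{-1/2}^2\Big]dx .
\end{aligned} \tag{15}
$$

The coefficients $A_0$ and $A_1$ are the functions $A$ and $B$ of Ref. [11]. The coefficient $A_2$ is the first to contain corrections to the local-density approximation.

At zero temperature,

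$$
\mathcal C_N(0)=\frac{\sqrt2}{\pi^3}\Big[\frac{128}{45}N^{5/2}-N^{1/2}\Big(\ln 64N+\gamma_E-\frac{35}{18}\Big)\Big]+O\Big(\frac{\ln N}{\sqrt N}\Big), \tag{16}
$$

where $\gamma_E$ is Euler's constant. The leading term is known [3,14]. There is no $N^{3/4}$ term. The exponent fitted in Ref. [10] is an effective one: the logarithmic slope of the correction in Eq. (16) is $\frac12+(\ln64N+\gamma_E-\frac{35}{18})^{-1}$, which is close to $3/4$ at $N=4$. Already at $N=2$, Eq. (16) gives $0.509$, against the exact value $0.508$. Logarithms of this kind also arise in the ground-state exchange energy of trapped fermions with power-law interactions, computed exactly in Ref. [15].

At fixed $T$, the thermal part of the contact resolves the discrete collective modes:

$$
\lim_{N\to\infty}\frac{\mathcal C_N(T)-\mathcal C_N(0)}{\sqrt N}=\frac{32\sqrt2}{3\pi^3}\sum_{k\ge2}\frac{k^2-1}{4k^2-1}\,\frac{k}{e^{k/T}-1}. \tag{17}
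$$

The centre-of-mass mode $k=1$ drops out, so the growth is activated with gap $2\hbar\omega$. For large $T$ the right side is $\frac{4\sqrt2}{9\pi}T^2-\frac{16\sqrt2}{3\pi^3}T+O(\ln T)$. This matches the small-$\tau$ forms of $A$ and $B$ found in Ref. [11].

*Conclusions.* A balance of forces turns the TG contact into a position-space observable. In a harmonic trap this yields a closed form at all $N$ and $T$, a proof of strict growth with temperature, and controlled asymptotics in three regimes. We do not claim that the error estimates are uniform between these regimes; Eq. (8) is exact throughout. Infinite repulsion is essential, since at finite coupling the contact passes through a maximum [8]. It remains open which other traps give monotonic growth.

## Supplementary Material

**Positivity properties of the pair matrix**

Let $\alpha_j,\zeta_j,\gamma_j,\eta_j$ be the coefficients of $x^j$ in

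$$
1-(1-x)^{1/2},\qquad(1-x)^{-1/2},\qquad(1-x)^{-3/2},\qquad(1-x)^{-5/2},
$$

respectively, set to zero for $j<0$. They are positive for $j\ge1$, and $\gamma_j$ is strictly increasing for $j\geq0$. The identity $(1-x)^{1/2}(1-x)^{-1/2}=1$ gives $\zeta_m=\sum_{j=1}^m\alpha_j\zeta_{m-j}$ for $m\ge1$. Reading off the coefficients of $(1-s)\mathcal D$, we find for $m\ge1$

$$
D_{mn}-D_{m-1,n}=\sqrt{\frac2\pi}\sum_{j=1}^m\alpha_j\zeta_{m-j}(\gamma_n-\gamma_{n-j})>0 . \tag{S1}
$$

To prove Eq. (10), set $\mathcal P=\frac{1-s}{1-t}\mathcal D$ and $\mathcal Q=\frac{1-s}{1-t}\mathcal X$. For $m\ge1$ their coefficients of $s^mt^b$ are $P_{mb}$ and $Q_{mb}$, and $U_m^b-U_{m-1}^b=P_{mb}-Q_{mb}$.

The operator $\vartheta=s\partial_s-t\partial_t$ annihilates functions of $st$. With $\xi=1/(1-s)$ and $\xi'=1/(1-t)$,

$$
2\vartheta\mathcal Q=(4-3\xi-\xi')\mathcal Q,\qquad\vartheta\xi=\xi(\xi-1),\qquad\vartheta\xi'=-\xi'(\xi'-1).
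$$

Consequently

$$
\begin{aligned}
(2\vartheta-1)(2\vartheta-3)\mathcal Q&=\big[(3-3\xi-\xi')(1-3\xi-\xi')-6\xi(\xi-1)+2\xi'(\xi'-1)\big]\mathcal Q\\
&=3(\xi+\xi'-1)^2\mathcal Q=3\mathcal P ,
\end{aligned}
$$

because $\xi+\xi'-1=(1-st)/[(1-s)(1-t)]$. Comparing coefficients gives $(4k^2-1)Q_{mb}=3P_{mb}$ with $k=m-1-b$. This is Eq. (10).

**Expansion at fixed reduced temperature**

We first expand $\mathcal C_{gc}$ as a function of $v=\ln z$. For $|\mathrm{Im}\,v|<\pi$,

$$
f_m=\int_{\mathrm{Re}\,k=1/2}\frac{dk}{2\pi i}\,\frac{\pi\,e^{k(v-\beta\varepsilon_m)}}{\sin\pi k},
$$

and therefore

$$
\mathcal C_{gc}(v)=\frac1{\sqrt2\,\pi^{3/2}}\iint_{\mathrm{Re}\,k=\mathrm{Re}\,l=1/2}\frac{dk\,dl}{(2\pi i)^2}\,\frac{\pi^2e^{(k+l)v}}{\sin\pi k\,\sin\pi l}\,\mathcal K(k,l). \tag{S2}
$$

Since $J_{mn}\ge0$, on these contours $|\mathcal K|\le\mathcal K(\frac12,\frac12)=O(T^{5/2})$. The sines then make the region $\max(|k|,|l|)>T$ exponentially small in $T$. In the remaining region, Taylor expansion of Eq. (6) gives

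$$
\beta^{5/2}\mathcal K=\frac{(k+l)^{1/2}}{(kl)^{3/2}}\Big[1+\beta^2\Big(\frac{kl}8-\frac{(k+l)^2}{24}\Big)\Big]-\beta^2\frac{(kl)^{1/2}}{(k+l)^{3/2}}+\cdots \tag{S3}
$$

The series is even in $\beta$. Its remainder at order $\beta^{2M}$ is bounded by $\beta^{2M}$ times a polynomial in $|k|$ and $|l|$. Termwise integration gives

$$
\mathcal C_{gc}(v)=\sum_{j<M}T^{5/2-2j}a_j(v)+O(T^{5/2-2M}), \tag{S4}
$$

where $a_j$ is the integral (S2) with $\mathcal K$ replaced by the coefficient of $\beta^{2j}$ in (S3). The estimate is locally uniform in the strip, so it may be differentiated in $v$.

For $v<0$ we close the contours to the right and use

$$
(k+l)^{-1/2}=\frac1{\sqrt\pi}\int e^{-(k+l)x^2}dx,\qquad(k+l)^{-3/2}=\frac2{\sqrt\pi}\int x^2e^{-(k+l)x^2}dx .
$$

This gives Eq. (15), which extends to the whole strip by analyticity.

We pass to fixed $N$ by the Darwin–Fowler contour integral, as in Ref. [11]. Fix $e^v=e^{1/\tau}-1$ and write

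$$
\mathcal C_N=\int_{-\pi}^\pi\frac{d\theta}{2\pi}\,\Pi(\theta)\,\mathcal C_{gc}(v+i\theta),\qquad\Pi(\theta)=\frac{\Xi(e^{v+i\theta})}{Z_Ne^{N(v+i\theta)}} .
$$

The ratio $Z_{n-1}/Z_n=e^{-\beta/2}(e^{\beta n}-1)$ increases with $n$ and crosses $e^v$ between $n=N$ and $n=N+1$. So $N$ is the most probable particle number at this fugacity. The number variance is $\kappa=\sum_mf_m(1-f_m)\sim T(1-e^{-1/\tau})$, which is of order $N$. By Chebyshev's inequality, the probability of $N$ is at least a constant times $\kappa^{-1/2}$.

Using $|1-f+fe^{i\theta}|\le e^{-f(1-f)(1-\cos\theta)}$, we obtain, with a constant $K$,

$$
|\Pi|\le K\sqrt\kappa\,e^{-\kappa(1-\cos\theta)},\qquad|\Pi\,\mathcal C_{gc}(v+i\theta)|\le K\sqrt\kappa\;\mathcal C_{gc}(v)\,e^{-(\kappa-1/2)(1-\cos\theta)} .
$$

The second bound holds because each term of $\Xi\,\mathcal C_{gc}$ lacks only two factors of $\Xi$. The range $|\theta|>\pi/2$ is therefore exponentially small.

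For $|\theta|\le\pi/2$, Taylor's theorem in $z$, together with (S4), gives

$$
\mathcal C_{gc}(v+i\theta)=\sum_{j<2M}(e^{i\theta}-1)^j\binom{\partial_v}{j}\mathcal C_{gc}(v)+O(T^{5/2}\theta^{2M}). \tag{S5}
$$

The remainder contributes $O(N^{5/2-M})$ to $\mathcal C_N$. The moments of $\Pi$ are known exactly: for integers $0\le\nu\le N$,

$$
r(\nu)\equiv\int\frac{d\theta}{2\pi}\,\Pi\,e^{i\nu\theta}=e^{-\nu\beta/2}\prod_{i=0}^{\nu-1}\frac{e^{1/\tau-\beta i}-1}{e^{1/\tau}-1}=\sum_{p<M}\beta^pr_p(\nu)+O(\beta^M). \tag{S6}
$$

The coefficient of $\beta^p$ in $\ln r$ is a polynomial in $\nu$ of degree at most $p+1$. Hence $r_0=1$ and $r_p$ is a polynomial of degree at most $2p$. Expanding to second order gives the $r_1,r_2$ of the main text.

The integral of $(e^{i\theta}-1)^j$ against $\Pi/2\pi$ is the forward difference $\Delta^jr(0)$. For $p<M$, Newton's interpolation formula gives $\sum_{j<2M}\binom{\partial_v}{j}\Delta^jr_p(0)=r_p(\partial_v)$. Combining (S4)–(S6) proves Eq. (13), with

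$$
A_j(\tau)=\tau^{5/2-j}\sum_{p+2i=j}r_p(\partial_v)\,a_i(v). \tag{S7}
$$

**Ground-state contact**

By Eq. (1), $2\pi\,\mathcal C_N(0)$ is the coefficient of $(st)^{N-1}$ in $(\mathcal D-\mathcal X)/[(1-s)(1-t)]$. The diagonal part of $[(1-s)(1-t)]^{-a}$ is ${}_2F_1(a,a;1;st)$. With $y=1-x$, Euler's transformation then gives

$$
\sum_{N\ge1}\mathcal C_N(0)x^{N-1}=\frac{y^{-7/2}\,{}_2F_1(-\frac32,-\frac32;1;x)-y^{-3/2}\,{}_2F_1(\frac12,\frac12;1;x)}{\sqrt2\,\pi^{3/2}} . \tag{S8}
$$

Both hypergeometric functions are analytic off $[1,\infty)$. Near $x=1$ they behave as [16]

$$
\frac{32}{3\pi}\Big(1-\frac34y+\frac3{64}y^2\Big)+O(y^3)\qquad\text{and}\qquad\frac1\pi\ln\frac{16}y+O(y\ln y),
$$

respectively. In this situation coefficients may be extracted term by term, and a remainder $O(y^{-1/2}\ln y)$ contributes $O(N^{-1/2}\ln N)$ [17].

We use $[x^{N-1}]y^{-a}=\Gamma(N+a-1)/[\Gamma(a)\Gamma(N)]$, its derivative in $a$, and

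$$
\frac{\Gamma(N+\frac12)}{\Gamma(N)}=\sqrt N\Big[1-\frac1{8N}+\frac1{128N^2}+O(N^{-3})\Big].
$$

Up to the stated remainder, the two terms of (S8) contribute

$$
\frac{128\sqrt2}{45\pi^3}\Big(N^{5/2}-\frac5{256}N^{1/2}\Big)\qquad\text{and}\qquad-\frac{\sqrt2}{\pi^3}N^{1/2}(\ln64N+\gamma_E-2).
$$

Their sum is Eq. (16).

**Large-$N$ limit at fixed temperature**

Summing (S1) over $n\le b$ gives

$$
P_{mb}=\sqrt{\frac2\pi}\sum_{j=1}^m\alpha_j\zeta_{m-j}(\eta_b-\eta_{b-j}).
$$

We have $\eta_b-\eta_{b-j}\le j\gamma_b$ and $\sum_jj\alpha_j\zeta_{m-j}=1/2$. Hence $P_{mb}\le\gamma_b/\sqrt{2\pi}=O(\sqrt{b+1})$.

For $m,b=N+O(1)$, the summand is $O\big(N^{1/2}j^{-1/2}(m-j+1)^{-1/2}\big)$. Stirling's formula and dominated convergence of the Riemann sum give

$$
\frac{P_{mb}}{\sqrt N}\to\frac{2\sqrt2}{3\pi^2}\int_0^1\frac{1-(1-x)^{3/2}}{x^{3/2}(1-x)^{1/2}}\,dx=\frac{8\sqrt2}{3\pi^2}\equiv P_\infty . \tag{S9}
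$$

Label the eigenstates by partitions $\lambda$ with at most $N$ parts. The occupied levels are $N-i+\lambda_i$, and the excitation energy is $|\lambda|$. Each state is reached from the ground state by $|\lambda|$ hops of the form $m-1\to m$.

Let $\chi_l$ be the occupations of the other particles during one hop, so that $\chi_{m-1}=\chi_m=0$. By Eq. (10), the hop changes $\pi\mathcal C$ by

$$
\sum_b(\chi_b-\chi_{b+1})\,h(m-1-b)\,P_{mb}. \tag{S10}
$$

Define $\Lambda(\lambda)=\sum h(n-l)$, summed over pairs with $l<n$, $l$ empty and $n$ occupied. Since $h(1)=0$, the same hop changes $\Lambda$ by

$$
\sum_{l\le m-2}(1-\chi_l)\,[h(m-l)-h(m-1-l)]+\sum_{l\ge m+1}\chi_l\,[h(l-m+1)-h(l-m)].
$$

For fixed $\lambda$ and large $N$, summation by parts shows that this equals (S10) with $P_{mb}$ replaced by $1$. Therefore

$$
\frac{\pi[\mathcal C(\lambda)-\mathcal C(\emptyset)]}{\sqrt N}\to P_\infty\Lambda(\lambda).
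$$

The sum (S10) has at most $2|\lambda|+3$ nonzero terms, all with $b\le N+|\lambda|$. The ratio above is thus $O((1+|\lambda|)^{5/2})$, uniformly in $N$. This bound is summable against $e^{-\beta|\lambda|}$ over all partitions, so we may take the limit inside the thermal average.

It remains to find the mean number $H_k$ of pairs in $\Lambda$ with $n-l=k$, in the limiting ensemble of all partitions. This is the classical count of hooks of length $k$. Let $H_k'$ be the mean number of reversed pairs, with $l$ occupied and $l+k$ empty. Telescoping the occupations gives $H_k'-H_k=k$. Exchanging the particle and the hole gives $H_k=e^{-\beta k}H_k'$. Hence $H_k=k/(e^{\beta k}-1)$, and the limit is $(P_\infty/\pi)\sum_kh(k)H_k$, which is Eq. (17).
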